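\documentclass[a4paper]{article}
\usepackage{times}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\MP}{\underline{\mathrm{MP}}}
\newcommand{\MPup}{\overline{\mathrm{MP}}}
\newcommand{\lv}{\underline{v}}
\newcommand{\uv}{\overline{v}}

\title{Stochastic mean-payoff games with arbitrary utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two players of a stochastic mean-payoff game usually compete over the expectation of the long-run average weight. We study games in which the maximizer is instead paid a bounded function $f$ of this average, where $f$ need not be monotone, continuous or even measurable. We prove that every finite concurrent stochastic game has a value for every such $f$. This was known for Borel $f$. The proof describes the value by a first-order formula in which $f$ is a function symbol. Consequently, for semi-algebraic $f$ the value is an algebraic number and can be computed exactly. A special case is the optimal probability that the average lies in a finite union of intervals. The existence theorem fails as soon as the payoff may depend on two averages.
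\end{abstract}

\section{Introduction}

Concurrent stochastic games~\cite{Sha53} are a basic model of repeated interaction in game theory and in verification. In each round two players, Eve and Adam, simultaneously choose actions. These determine a weight and the distribution of the next state. The mean-payoff $\MP$ of a play is the limit inferior of the running averages of its weights.

Most of the literature lets Eve maximize, and Adam minimize, the \emph{expectation} of $\MP$. Mertens and Neyman~\cite{MN81} proved that such games have a value. For rational data the value is algebraic, and there are algorithms to approximate it and to compute it exactly~\cite{CMH08,HKLMT11,Oli21}. The recent quasipolynomial algorithm for turn-based games~\cite{OAI26} also concerns this objective. An expectation, however, does not express aversion to risk, a level that must be reached, or a range that must not be left. These call for a \emph{utility} $f$, with Eve maximizing the expectation of $f(\MP)$.

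Two questions arise. The first is for which $f$ the game has a value. For bounded Borel $f$ this follows from the theorem of Martin~\cite{Mar98}, see also~\cite{MS98}. That theorem does not extend to arbitrary payoffs, since the axiom of choice produces undetermined games~\cite{GS53}. The second question is whether the value can be computed, and here Borel determinacy gives no algorithm. Indicators of finite unions of intervals have been handled in deterministic turn-based games~\cite{HR14}, and threshold probabilities in Markov decision processes~\cite{RRS17}. For concurrent games, Chatterjee and Ibsen-Jensen~\cite{CI15} give algorithms for attaining the maximal weight almost surely or with positive probability, and a hardness result for intermediate thresholds. We know of no earlier result on the existence of the value for arbitrary $f$, or on its exact computation for general non-monotone $f$ in concurrent games.

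\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|l|c|c|}
\hline
Payoff & Value exists & Exact computation\\
\hline\hline
$\MP$ & Yes~\cite{MN81} & Yes~\cite{HKLMT11,Oli21}\\
\hline
$f(\MP)$, $f$ semi-algebraic & Yes~\cite{Mar98} & Yes (Corollary~\ref{cor:compute})\\
\hline
$f(\MP)$, $f$ arbitrary & Yes (Theorem~\ref{thm:value}) & Formula in $f$ (Theorem~\ref{thm:formula})\\
\hline
$f(\MP,\MPup)$, $f$ arbitrary & No (Theorem~\ref{thm:two}) & --\\
\hline
\end{tabular}
\caption{Finite concurrent stochastic games with bounded utilities}\label{tab:summary}
\end{center}
\end{table}

We answer both questions. Table~\ref{tab:summary} places the results next to the earlier ones.
\begin{itemize}
\item Every finite concurrent stochastic game has a value for every bounded utility. The proof works in ZFC and does not use Borel determinacy. It follows that a deterministic turn-based game with objective $\MP\in A$ is determined for every set $A\subseteq\R$.
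\item The value is first-order definable in $(\R,+,\cdot,<,f)$, uniformly in the data of the game. For rational data and a semi-algebraic utility defined over $\mathbb{Q}$, it is algebraic and computable in doubly exponential time.
\item If the utility may depend on both the limit inferior and the limit superior of the averages, a deterministic turn-based game with two states can fail to have a value.
\end{itemize}

The proof first reduces to games whose states all have the same value. It then shows that at a candidate value $t$ each player has a critical average. Below it the player can keep the running average up, and above it the opponent can push the average down, in both cases at negligible cost relative to $t$. The behaviour of $f$ between the two critical averages decides who can guarantee $t$.

Several ingredients come from earlier work. Splitting a game into classes of equal value is standard for prefix-independent objectives~\cite{Cha07}, and induction by making one state terminal is used in~\cite{HKLMT11}. The proof of Lemma~\ref{lem:hold} adapts the counter strategy of Mertens and Neyman~\cite{MN81}, with the Puiseux expansions of Bewley and Kohlberg~\cite{BK76}. Switching between two strategies according to the running average, so as to place $\MP$ in an interval, is used for deterministic games by Hunter and Raskin~\cite{HR14}. Solving concurrent games through the theory of the reals follows~\cite{dAM04,CMH08}.

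\paragraph{Structure of the paper} Definitions are in Section~\ref{sec:prelim}. Section~\ref{sec:classes} reduces the problem to balanced games, and Section~\ref{sec:balanced} solves these and proves that the value exists. Section~\ref{sec:compute} computes the value. Section~\ref{sec:two} treats two averages.

\section{Preliminaries}\label{sec:prelim}

A game $G$ has disjoint finite sets $S$ and $Z$ of non-terminal and terminal states. Each $s\in S$ has finite non-empty action sets $A_s$ for Eve and $B_s$ for Adam. A pair of actions $(a,b)$ at $s$ has a weight $w(s,a,b)\in[-W,W]$, where $W>0$, and a distribution $p(\cdot\mid s,a,b)$ on $S\cup Z$. Each terminal state $s$ has a payoff $z(s)\in\R$. The set $Z$ may be empty; terminal states are needed for the induction.

A play starts in some $s_0\in S$. In round $n\geq0$ the players simultaneously choose actions at $s_n$, producing a weight $x_n$ and a state $s_{n+1}$. The play ends at the first time $T$ with $s_T\in Z$, and $T=\infty$ if there is no such time. A strategy maps each finite history of states and actions to a distribution on actions. There are only countably many finite histories.

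\subsection{Utilities and values}

Put $\bar x_n=\frac1n\sum_{i<n}x_i$, $\MP=\liminf_n\bar x_n$ and $\MPup=\limsup_n\bar x_n$. A \emph{utility} is any bounded function $f:\R\to\R$. The payoff to Eve is
\[
P_f=\begin{cases} z(s_T)&\text{if }T<\infty,\\ f(\MP)&\text{if }T=\infty.\end{cases}
\]
Utilities of $\MPup$ are covered by negating the weights and replacing $f(y)$ by $f(-y)$. We regard $f$ as part of the game.

As $P_f$ need not be measurable, we use Borel bounds on $f$. Eve \emph{secures} $c$ from $s$ if for every $\varepsilon>0$ there are a bounded Borel function $g\leq f$ and a strategy $\sigma$ such that
\[
\Ex_s^{\sigma,\tau}[P_g]\geq c-\varepsilon\qquad\text{for every strategy $\tau$ of Adam.}
\]
Adam secures $c$ if for every $\varepsilon>0$ he can likewise keep $\Ex[P_h]\leq c+\varepsilon$ for some bounded Borel $h\geq f$. The \emph{lower value} $\lv(s)$ is the largest number that Eve secures from $s$. The \emph{upper value} $\uv(s)$ is the least number that Adam secures. Clearly $\lv\leq\uv$, and $G$ \emph{has a value} if $\lv=\uv$ on $S$.

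For Borel $f$ this is the usual notion. In general it implies that the value exists and is the same whether one uses inner expectations, outer expectations, or anything in between. When Eve combines countably many strategies, each with its own function $g$, we tacitly replace these functions by their supremum. This is again a bounded Borel function below $f$.

The \emph{dual} game exchanges the players, negates $z$ and $f$, and keeps the weights. Eve secures $-c$ in the dual game exactly when Adam secures $c$ in $G$. Hence each statement about Eve has a counterpart for Adam.

Let $F$ be an expression in the weight $x$ and the successor $s'$ produced by one round at $s$. We write $\val_s[F]$ for the value of the matrix game whose entries are the expectations of $F$, with Eve maximizing. The symbols $\one_S$ and $\one_Z$ indicate whether the successor lies in $S$ or in $Z$.

\subsection{Stopped games}

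For a stopping time $\theta$, let $G^\theta$ be the game in which a play that is still running at time $\theta$ ends there with payoff $\lv(s_\theta)$.

\begin{lemma}\label{lem:stop}
If $\sigma$ and $g$ guarantee $\lv(s)-\varepsilon$ from $s$ in $G$, then they also do so in $G^\theta$. Moreover, the lower value of $G^\theta$ is $\lv$.
\end{lemma}
\begin{proof}
Fix a strategy of Adam in $G^\theta$ and $\varepsilon'>0$. After a history that stops in $s'\in S$, the continuation of $\sigma$ is a strategy from $s'$. By the definition of $\lv$, Adam has a reply to it with $\Ex[P_g]\leq\lv(s')+\varepsilon'$. Extend his strategy by these replies. Since $\MP$ ignores finite prefixes, the expected payoff in $G$ exceeds that in $G^\theta$ by at most $\varepsilon'$. This proves the first claim, so the lower value of $G^\theta$ is at least $\lv$. It is also at most $\lv$, because in $G$ Eve can follow a strategy for $G^\theta$ until time $\theta$ and then secure $\lv(s_\theta)$.
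\end{proof}

For $C\subseteq S$ and $u\in\R^S$, let $G[C,u]$ be the game in which each $s\in S\setminus C$ is made terminal with payoff $u(s)$. We identify a number with the corresponding constant vector. Taking for $\theta$ the exit time from $C$, and then $\theta=1$, Lemma~\ref{lem:stop} gives
\begin{gather}
\text{the lower value of }G[C,\lv]\text{ is }\lv|_C,\label{eq:restrict}\\
\lv(s)=\val_s[\lv(s')\one_S+z(s')\one_Z].\label{eq:onestep}
\end{gather}
By duality the same identities hold for upper values.

\section{Value classes}\label{sec:classes}

In this section we show that an induction on $|S|$ only has to deal with games whose lower and upper values are constant. A \emph{class} of a vector $u\in\R^S$ is a non-empty set of the form $u^{-1}(c)$.

\begin{lemma}\label{lem:patch}
Let $u\in\R^S$ be non-constant. If $G[C,u]$ has value $u|_C$ for every class $C$ of $u$, then $G$ has value $u$.
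\end{lemma}
\begin{proof}
Cut the play into segments, starting a new one whenever it enters a different class. In segment $j\geq1$, played in class $C$, Eve uses a strategy that guarantees $u-\varepsilon2^{-j}$ in $G[C,u]$. Let $U_j$ be the value of $u$ at the first state of segment $j$. If there is no such segment, let $U_j=P_g$.

Against every strategy of Adam, $U_j+\sum_{1\leq i<j}\varepsilon2^{-i}$ is a bounded submartingale, so $U_j$ converges almost surely. Each change of class changes $U_j$ by at least the least gap between distinct entries of $u$. Thus almost surely there are finitely many segments and $U_j\to P_g$. It follows that $\Ex[P_g]\geq u(s_0)-\varepsilon$. The argument for Adam is dual.
\end{proof}

Call a real number $t$ \emph{balanced} for $G$ if the following hold for every $s\in S$:
\begin{itemize}
\item[(B1)] $\val_s[(z(s')-t)\one_Z]=0$;
\item[(B2)] the game $G[S\setminus\{s\},t]$ has value $t$ at each of its non-terminal states.
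\end{itemize}
A number $t$ is balanced for $G$ exactly when $-t$ is balanced for the dual game.

\begin{lemma}\label{lem:reduce}
Suppose that every game with fewer non-terminal states than $G$ has a value.
\begin{itemize}
\item[(a)] If $\lv$ or $\uv$ is non-constant, then $G$ has a value.
\item[(b)] If $\lv$ or $\uv$ is a constant $c$, then $c$ is balanced.
\item[(c)] Every number between two balanced numbers is balanced.
\end{itemize}
\end{lemma}
\begin{proof}
If $\lv$ is non-constant, its classes are proper subsets of $S$. By \eqref{eq:restrict} and the hypothesis, Lemma~\ref{lem:patch} applies with $u=\lv$. If $\lv$ is the constant $c$, then \eqref{eq:onestep} gives (B1), while \eqref{eq:restrict} and the hypothesis give (B2). The same reasoning applies to $\uv$. This proves (a) and (b).

For (c), the left side of (B1) is non-increasing in $t$. So is the value of $G[S\setminus\{s\},t]$ minus $t$, since raising $t$ by $d$ raises each payoff by at most $d$. The zeros of a non-increasing function form an interval.
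\end{proof}

\section{Balanced games}\label{sec:balanced}

Throughout this section $t$ is balanced. We show that one of the players secures $t$ from every state. In the proofs of Lemmas~\ref{lem:hold}--\ref{lem:main} we assume $t=0$, as we may after subtracting $t$ from $z$ and $f$.

For $r\in[-W,W]$, $\kappa>0$ and $\lambda\in(0,1)$, consider the equation
\begin{equation}\label{eq:aux}
u(s)=\min\Bigl\{0,\ \val_s\bigl[\lambda\kappa(x-r)+(1-\lambda)u(s')\one_S+(z(s')-t)\one_Z\bigr]\Bigr\},\qquad s\in S.
\end{equation}
It describes a discounted game in which Eve is rewarded for weights above $r$ and terminal payoffs above $t$, and Adam may stop at any time. The right side is a monotone contraction in $u$, so there is a unique solution $u_\lambda$. By (B1), the right side maps the constant vector $-2\kappa W$ to a vector that is at least as large. Hence
\begin{equation}\label{eq:bounds}
-2\kappa W\leq u_\lambda\leq0.
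\end{equation}

Eve \emph{holds} $r$ if for some $\kappa>0$ we have $u_\lambda\to0$ as $\lambda\to0$. Adam holds $r$ if Eve holds $r$ in the dual game with the balanced number $-t$. For $r=-W$, (B1) shows that $u=0$ solves \eqref{eq:aux}. So both players hold $-W$, and we can define the \emph{critical averages}
\[
m_\exists(t)=\sup\{r:\text{Eve holds }r\},\qquad m_\forall(t)=\sup\{r:\text{Adam holds }r\},
\]
which lie in $[-W,W]$. They do not depend on $f$.

\subsection{Keeping the average up}

If Eve holds $r$, she can keep the average almost at $r$ or above, and she can stop doing so at little cost.

\begin{lemma}\label{lem:hold}
Suppose that Eve holds $r$, and let $\delta\in(0,1)$. There are a strategy $\sigma$ and a number $N>0$ such that, from every state and against every strategy of Adam:
\begin{itemize}
\item[(a)] $\Ex[(z(s_T)-t)\one_{T\leq\ell}]\geq-\delta$ for every $\ell\in\mathbb{N}$;
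\item[(b)] with probability at least $1-\delta$, we have $\sum_{i<n}(x_i-r+\delta)\geq-N$ for all finite $n\leq T$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\kappa$ with $u_\lambda\to0$. Each function $\lambda\mapsto u_\lambda(s)$ is bounded and semi-algebraic. For small $\lambda$ it is therefore a convergent power series in $\lambda^{1/k}$, for some $k\geq2$ (see~\cite{BK76,BPR06}). The constant term is zero. Taking a common $k$ for all states and $\gamma=1/k$, we get
\[
u_\lambda(s)=O(\lambda^\gamma),\qquad \frac{d}{d\lambda}u_\lambda(s)=O(\lambda^{\gamma-1}).
\]
Extend $u_\lambda$ to terminal states by $u_\lambda(s)=z(s)$. For $m>1$ put
\[
\lambda(m)=m^{-1-\gamma},\qquad \Psi(m,s)=u_{\lambda(m)}(s)-\frac{\kappa}{\gamma}\,m^{-\gamma}.
\]
Then $\partial\Psi/\partial m=\kappa\lambda(m)\bigl(1+O(m^{-\gamma^2})\bigr)$. So as $m\to\infty$, uniformly in $s$ and in $|d|\leq2W+1$,
\begin{equation}\label{eq:psi}
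\Psi(m+d,s)-\Psi(m,s)=\kappa\lambda(m)\,(d+o(1)).
\end{equation}

Let $M$ be large. Eve keeps a counter, with $M_0=M$ and
\[
M_{n+1}=\max\{M,\ M_n+x_n-r+\delta\}.
\]
In round $n$ she plays optimally in the matrix game of \eqref{eq:aux} for $\lambda=\lambda(M_n)$. The value of that matrix game is at least $u_\lambda(s_n)$. Writing $\Ex_n$ for expectation conditional on the history, for $n<T$ we have
\[
\Ex_n[u_\lambda(s_{n+1})-u_\lambda(s_n)]\geq-\lambda\kappa\,\Ex_n[x_n-r]+\lambda\,\Ex_n[u_\lambda(s_{n+1})\one_S].
\]
The last term is $o(\lambda)$. Let $Y_n=\Psi(M_n,s_n)$ for $n\leq T$, and keep $Y_n$ constant after $T$. The increment $M_{n+1}-M_n$ is at least $x_n-r+\delta$ and has absolute value at most $2W+1$. Adding \eqref{eq:psi} to the previous inequality, we obtain for large enough $M$
\begin{equation}\label{eq:drift}
\Ex_n[Y_{n+1}-Y_n]\geq\tfrac12\kappa\delta\,\lambda(M_n)\qquad(n<T).
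\end{equation}
We also take $M$ so large that $Y_0\geq-\delta$ from every state. Since $u_\lambda\leq0$ on $S$, we have $Y_\ell\leq z(s_T)\one_{T\leq\ell}$. As $Y$ is a submartingale, (a) follows.

Let $R$ be the number of times $n<T$ with $M_n=M$. The process $Y$ is bounded, so by \eqref{eq:drift} $\Ex[R]$ is at most a constant $K$ that does not depend on the initial state or on Adam's strategy. The increment $M_{i+1}-M_i$ equals $x_i-r+\delta$ unless $M_{i+1}=M$, in which case it exceeds that number by at most $2W$. Because $M_0=M$, the latter happens for at most $R$ indices $i<T$. As $M_n\geq M_0$, we get
\[
\sum_{i<n}(x_i-r+\delta)\geq-2WR\qquad(n\leq T).
\]
Markov's inequality gives (b) with $N=2WK/\delta$.
\end{proof}

\subsection{Pushing the average down}

If Adam does not hold $b$, then from a suitable state Eve can try to create an arbitrarily large deficit relative to $b$. She pays for such an attempt only in proportion to its probability of success. For $D>0$ let $\nu_D$ be the least $n$ with $\sum_{i<n}(x_i-b)\leq-D$, or $\infty$ if there is none.

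\begin{lemma}\label{lem:lower}
Suppose that Adam does not hold $b\in[-W,W]$, and let $\kappa>0$. There are a state $s^*$ and $\eta>0$ with the following property. For every $D>0$, Eve has a strategy from $s^*$ and a stopping time $1\leq\theta\leq\min\{T,\nu_D\}$ such that, against every strategy of Adam, $\theta$ is almost surely finite and
\[
\Ex[(z(s_T)-t)\one_{\theta=T}]+2\kappa W\,\Prob(\theta=\nu_D<T)\geq\eta.
\]
\end{lemma}
\begin{proof}
Let $q_\lambda$ be the negative of the solution of \eqref{eq:aux} in the dual game, with $r=b$. Then $0\leq q_\lambda\leq2\kappa W$ by \eqref{eq:bounds}, and
\[
q_\lambda(s)=\max\Bigl\{0,\ \val_s\bigl[\lambda\kappa(b-x)+(1-\lambda)q_\lambda(s')\one_S+z(s')\one_Z\bigr]\Bigr\}.
\]
Since Adam does not hold $b$, there are $s^*$ and $\eta>0$ such that $q_\lambda(s^*)\geq2\eta$ for arbitrarily small $\lambda$. Given $D$, fix such a $\lambda$ with $\lambda\kappa(D+2W)\leq\eta$. Write $q=q_\lambda$, and extend $q$ to $Z$ by $z$.

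Let $\theta$ be the first $n$ such that $n=T$, $n=\nu_D$ or $q(s_n)=0$. Until then Eve plays optimally in the matrix game above. For $n\leq\theta$ put
\[
Y_n=q(s_n)+\lambda\kappa\sum_{i<n}(b-x_i).
\]
The second summand is at most $\lambda\kappa(D+2W)\leq\eta$, so $Y$ is bounded above. For $n<\theta$ we have $q(s_n)>0$, so $q(s_n)$ equals the value of the matrix game. Therefore
\[
\Ex_n[Y_{n+1}-Y_n]\geq\lambda\,\Ex_n[q(s_{n+1})\one_S]\geq\lambda q_{\min}\,\Prob_n(\theta>n+1),
\]
where $q_{\min}$ is the least positive entry of $q$ on $S$. Summing over $n$ shows that $\Ex[\theta]<\infty$. The increments of $Y$ are bounded, so optional stopping gives $\Ex[Y_\theta]\geq Y_0\geq2\eta$. The claim now follows from
\[
Y_\theta\leq z(s_T)\one_{\theta=T}+2\kappa W\one_{\theta=\nu_D<T}+\eta.\qedhere
\]
\end{proof}

\subsection{Existence of the value}

We combine the two strategies. Consider the following conditions.
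\begin{itemize}
\item[$E(t)$:] There are $r\leq b$ in $[-W,W]$ with $r\leq m_\exists(t)$, $b\geq m_\forall(t)$ and $f\geq t$ on $[r,b]$.
\item[$A(t)$:] There are $r\leq b$ in $[-W,W]$ with $r\leq m_\forall(t)$, $b\geq m_\exists(t)$ and $f\leq t$ on $[r,b]$.
\end{itemize}

\begin{lemma}\label{lem:main}
If $E(t)$ holds, then Eve secures $t$ from every state. If $A(t)$ holds, then Adam secures $t$ from every state.
\end{lemma}
\begin{proof}
By duality it is enough to treat Eve. Let $r,b$ witness $E(t)$. Fix $\varepsilon\in(0,1)$, and for $k\geq1$ put $\delta_k=\varepsilon2^{-k}$ and $b_k=b+\delta_k$.

Choose $r_k\geq r-\delta_k$ that Eve holds. Lemma~\ref{lem:hold}, applied to $r_k$ and $\delta_k$, gives $\sigma_k$ and $N_k$. If $b_k<W$, then Adam does not hold $b_k$, because $b_k>m_\forall(t)$. In this case Lemma~\ref{lem:lower}, applied to $b_k$ and $\kappa=\delta_k$, gives $s_k^*$ and $\eta_k$.

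\paragraph{The strategy.}
Eve plays in epochs $k=1,2,\ldots$, which are made up of segments. In each segment she starts the relevant strategy afresh. Let $n_k$ be the time at which epoch $k$ begins, with $n_1=0$. Its first segment is a \emph{hold}, in which she follows $\sigma_k$ for
\[
\ell_k=\bigl\lceil(n_k+N_k+N_{k+1}+1)/\delta_k\bigr\rceil
\]
rounds. The epoch ends at the first time $n\geq n_k+\ell_k$ with $\bar x_n\leq b_k$. If $b_k\geq W$, this is the end of the hold. While the epoch continues after the hold, Eve alternates between two kinds of segment.
\begin{itemize}
\item In an \emph{approach} she plays in $G[S\setminus\{s_k^*\},0]$ until $s_k^*$ is reached or the epoch ends. If this is segment number $j\geq1$ of the play, she uses a strategy that guarantees $-\varepsilon2^{-j}$ in that game. Such a strategy exists by (B2). An approach is empty if the play is already at $s_k^*$, and it may last forever.
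\item An \emph{attempt} begins at $s_k^*$, at a time $n$ with $\bar x_n>b_k$. She uses Lemma~\ref{lem:lower} with $D=n(\bar x_n-b_k)$, until the stopping time $\theta$. With this choice of $D$, the attempt reaches $\nu_D$ exactly when the epoch ends.
\end{itemize}
Let $g\leq f$ be the supremum of the Borel functions used in the approaches and of the function that equals $0$ on $[r,b]$ and $\inf f$ elsewhere. Fix a strategy of Adam.

\paragraph{Plays with finitely many segments.}
Let $H_j=P_g$ if the play terminates during segment $j$ or if that segment lasts forever. Otherwise let $H_j=0$. Let $\mathcal I$ be the event that there are infinitely many segments. At most one $H_j$ is non-zero, and
\begin{equation}\label{eq:split}
P_g=\sum_jH_j+g(\MP)\one_{\mathcal I}.
\end{equation}
Conditional on the history at the start of segment $j$, the expectation of $H_j$ is at least:
\begin{itemize}
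\item $-\delta_k$ for the hold of epoch $k$, by Lemma~\ref{lem:hold}(a);
\item $-\varepsilon2^{-j}$ for an approach, by Lemma~\ref{lem:stop} applied to $G[S\setminus\{s_k^*\},0]$, whose value is $0$ at all non-terminal states;
\item $-2\delta_kW$ times the conditional probability that the segment ends the epoch, for an attempt in epoch $k$, by Lemma~\ref{lem:lower}.
\end{itemize}
Each epoch has one hold, and at most one attempt ends it. Summing over $j$ gives
\begin{equation}\label{eq:gain}
\Ex\Bigl[\sum_jH_j\Bigr]\geq-(2+2W)\varepsilon.
\end{equation}

\paragraph{Plays with infinitely many segments.}
We show that almost surely $\MP\in[r,b]$ on $\mathcal I$. By Lemma~\ref{lem:lower}, each attempt in epoch $k$ ends the play or the epoch with conditional probability at least $\eta_k/(\|z\|_\infty+2W)$. So almost surely each epoch has finitely many segments, and on $\mathcal I$ there are infinitely many epochs. As $\bar x_{n_{k+1}}\leq b_k$, we obtain $\MP\leq b$.

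For the lower bound put $\Delta_n=\sum_{i<n}(x_i-r)$. By Lemma~\ref{lem:hold}(b) and the Borel--Cantelli lemma, almost surely on $\mathcal I$ all large $k$ satisfy
\begin{equation}\label{eq:inhold}
\Delta_{n_k+m}-\Delta_{n_k}\geq-2\delta_km-N_k\qquad(0\leq m\leq\ell_k).
\end{equation}
We claim that for such $k$,
\begin{equation}\label{eq:afterhold}
\Delta_n\geq-(2W+3)\delta_kn\qquad(n_k+\ell_k\leq n\leq n_{k+1}).
\end{equation}
For $n=n_k+\ell_k$ this follows from \eqref{eq:inhold}, since $\Delta_{n_k}\geq-2Wn_k$ and $n_k,N_k\leq\delta_k\ell_k$. For the later values of $n$ in this range we have $\bar x_{n-1}>b_k>r$. Hence $\Delta_n\geq-2W\geq-2W\delta_kn$, which proves the claim.

During the hold of epoch $k+1$, combine \eqref{eq:afterhold} at $n_{k+1}$ with \eqref{eq:inhold} for $k+1$. Since $N_{k+1}\leq\delta_kn_{k+1}$ and $2\delta_{k+1}=\delta_k$, we get $\Delta_n\geq-(2W+4)\delta_kn$ throughout that hold. Therefore $\MP\geq r$.

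Thus $g(\MP)\geq0$ almost surely on $\mathcal I$. By \eqref{eq:split} and \eqref{eq:gain}, $\Ex[P_g]\geq-(2+2W)\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem:either}
For every balanced $t$, at least one of $E(t)$ and $A(t)$ holds.
\end{lemma}
\begin{proof}
By duality assume $m_\exists(t)\leq m_\forall(t)$. If $f\geq t$ on $[m_\exists(t),m_\forall(t)]$, then this interval witnesses $E(t)$. Otherwise it contains a point $y$ with $f(y)<t$, and $r=b=y$ witnesses $A(t)$.
\end{proof}

Lemma~\ref{lem:either} shows why $f$ needs no regularity. One player can confine the mean-payoff to an interval, and the other can aim at any single point of it.

\begin{theorem}\label{thm:value}
Every finite concurrent stochastic game has a value for every bounded utility $f:\R\to\R$ of the mean-payoff.
\end{theorem}
\begin{proof}
We use induction on $|S|$; there is nothing to prove if $S$ is empty. By Lemma~\ref{lem:reduce} we may assume that $\lv$ and $\uv$ are constants $c\leq d$, and that $t=(c+d)/2$ is balanced. By Lemmas~\ref{lem:main} and~\ref{lem:either}, one of the players secures $t$. So $t\leq c$ or $t\geq d$, and hence $c=d$.
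\end{proof}

\begin{corollary}
In a finite deterministic turn-based game with objective $\MP\in A$, where $A\subseteq\R$ is arbitrary, one of the players has a pure winning strategy.
\end{corollary}
\begin{proof}
Take $f=\one_A$. If the value is positive, there is a Borel $g\leq f$ for which Eve can ensure $\Ex[g(\MP)]>0$. Then Adam has no pure strategy that keeps $\MP$ out of the Borel set $\{g>0\}\subseteq A$. By Borel determinacy~\cite{Mar75}, Eve has a pure strategy that forces $\MP$ into this set. Otherwise the value is below $1$, and the dual argument applies.
\end{proof}

\paragraph{Example.}
In the Big Match~\cite{BF68} there is one non-terminal state. In each round Adam chooses a bit $x$, which is the weight, and Eve chooses whether to quit. Quitting ends the play with payoff $1-x$. For any $f:\R\to[0,1]$ the value is
\[
v=\inf_{0\leq y\leq1}\max\{1-y,\ f(y)\}.
\]
Adam secures $v$ by playing independent bits with a suitable mean $y$. For Eve, take $W=1$ and $0\leq t<v$; such a $t$ is balanced. With $r=1-t$ and $\kappa=1$, quitting with probability $\lambda$ shows that $u=0$ solves \eqref{eq:aux}. So she holds $1-t$. Since $f\geq t$ on $[1-t,1]$, Lemma~\ref{lem:main} applies.

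\section{Computing the value}\label{sec:compute}

The argument above also identifies the value. By the \emph{shape} of a game we mean its sets of states and actions.

\begin{lemma}\label{lem:char}
Let $S$ be non-empty. A vector $v\in\R^S$ is the value of $G$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $v$ is non-constant, and $G[C,v]$ has value $v|_C$ for each class $C$ of $v$;
\item[(ii)] no vector satisfies (i), and $v$ is a balanced constant $c$ such that $A(t)$ fails for every balanced $t<c$ and $E(t)$ fails for every balanced $t>c$.
\end{itemize}
\end{lemma}
\begin{proof}
A vector satisfying (i) is the value by Lemma~\ref{lem:patch}, and a non-constant value satisfies (i) by \eqref{eq:restrict}. This settles the case of a non-constant value.

If the value is constant, then no vector satisfies (i), and the value satisfies (ii) by Lemmas~\ref{lem:reduce}(b) and~\ref{lem:main}. Suppose that two distinct constants satisfy (ii). Their midpoint $t$ is balanced by Lemma~\ref{lem:reduce}(c), and both $E(t)$ and $A(t)$ fail. This contradicts Lemma~\ref{lem:either}.
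\end{proof}

\begin{theorem}\label{thm:formula}
From the shape of a game one can construct a first-order formula $\Phi(p,w,W,z,v)$ in the language $(+,\cdot,<,f)$ with the following property. For every utility $f$ and all data $p,w,W,z$ of a game of that shape, $\Phi$ holds over $\R$ exactly when $v$ is the value.
\end{theorem}
\begin{proof}
We use induction on $|S|$, taking the true formula when $S$ is empty. The value of a matrix game is definable by quantifying over mixed actions. Hence (B1) and equation \eqref{eq:aux} are first-order conditions. The statement that a player holds $r$ adds a quantifier over $\kappa$ and a limit in $\lambda$, and the critical averages are suprema of definable sets. So $E(t)$ and $A(t)$ are first-order conditions in the given language.

Condition (B2) and condition (i) of Lemma~\ref{lem:char} refer only to values of games with fewer non-terminal states. They are expressed by substituting $t$ or $v$ for terminal payoffs in the formulas already built. For (i) we take a conjunction over the proper non-empty subsets $C\subset S$, with the premise that $C$ is a class. Lemma~\ref{lem:char} now translates into $\Phi$.
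\end{proof}

To turn the formula into an algorithm we use cylindrical algebraic decomposition~\cite{Col75,BPR06}. Given $m$ integer polynomials of degree at most $d$ in $k$ ordered variables, it computes a sign-invariant cylindrical decomposition, with algebraic sample points. The running time is $(md)^{2^{O(k)}}$ times a polynomial in the bit length.

\begin{corollary}\label{cor:compute}
Let $G$ have rational data, and let the graph of its utility be given by a quantifier-free formula with rational coefficients. Then the value of $G$ is a vector of algebraic numbers and can be computed exactly in doubly exponential time. In particular, this holds for the optimal probability that $\MP$ lies in a finite union of intervals with rational or infinite endpoints.
\end{corollary}
\begin{proof}
Substitute the data and the definition of $f$ into $\Phi$. The recursion in Theorem~\ref{thm:formula} has depth $|S|$. Each level makes $2^{O(|S|)}$ recursive calls and adds polynomially many nested quantifiers. So the formula has size exponential in a polynomial of the input, and polynomial quantifier depth.

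Name each bound variable by its depth. The formula then uses polynomially many variables, always quantified in the same order, after the free variables $v$. It can be evaluated on a cylindrical decomposition for its polynomials, and this takes doubly exponential time. The formula defines a single point, which is therefore an algebraic sample point of the decomposition. For the last statement take for $f$ the indicator of the union.
\end{proof}

Changing $f$ by at most $\varepsilon$ on $[-W,W]$ changes the value by at most $\varepsilon$. Corollary~\ref{cor:compute} therefore also gives approximations to any precision for every computable continuous utility, such as the exponential utilities used to model risk.

\section{Games with two averages}\label{sec:two}

Finally we show that Theorem~\ref{thm:value} depends on there being only one average. Consider the deterministic turn-based game with two states, in which Eve controls the initial state $q_0$ and Adam controls $q_1$. There is a loop of weight $-1$ at $q_0$, a loop of weight $+1$ at $q_1$, and an edge of weight $0$ from each state to the other. The \emph{outcome} of a play is the pair $(\MP,\MPup)$.

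For $y\in(0,1)$, let $\tau_y$ be Adam's strategy that loops at $q_1$ until the running average is at least $y$, and then leaves. Under $\tau_y$, either Eve eventually stays at $q_0$ and the outcome is $(-1,-1)$, or the average is at least $y$ infinitely often. In the second case $\MPup=y$, because a positive average increases only along Adam's loop, which he takes only while the average is below $y$. Symmetrically, for $x\in(-1,0)$ Eve has a strategy $\sigma_x$ under which the outcome is $(1,1)$ or has first coordinate $x$.

We now diagonalize, in the manner of Bernstein and of Gale and Stewart~\cite{GS53}.

\begin{theorem}\label{thm:two}
There is a set $A\subseteq\R^2$ with the following properties in the game above. Against each strategy of Eve, Adam has a reply under which the outcome lies in any given Borel subset of $A$ with probability $0$. Against each strategy of Adam, Eve has such a reply for the complement of $A$. Hence the game with payoff $\one_A(\MP,\MPup)$ has lower value $0$ and upper value $1$.
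\end{theorem}
\begin{proof}
List the strategies of both players and the non-empty perfect subsets of $\R^2$ in a sequence of length $2^{\aleph_0}$. We mark points as \emph{in} or \emph{out}, starting with $(1,1)$ in and $(-1,-1)$ out. Each stage marks countably many points, so fewer than $2^{\aleph_0}$ points have been marked before any stage.
\begin{itemize}
\item For a strategy $\sigma$ of Eve, choose $y\in(0,1)$ that is not the second coordinate of a marked point. Mark as out every outcome that has positive probability under $(\sigma,\tau_y)$. Each of these is $(-1,-1)$ or was unmarked.
\item For a strategy $\tau$ of Adam, choose $x\in(-1,0)$ that is not the first coordinate of a marked point. Mark as in every outcome that has positive probability under $(\sigma_x,\tau)$.
\item For a perfect set, choose two unmarked points in it, and mark one in and one out.
\end{itemize}
Let $A$ be the set of points marked in. Neither $A$ nor its complement contains a non-empty perfect set, so all their Borel subsets are countable. Under the reply $\tau_y$ chosen for $\sigma$, every point of $A$ has probability $0$, and hence so does every Borel subset of $A$. The argument for the complement is symmetric.
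\end{proof}

Since $-\MPup$ is the mean-payoff of the negated weights, the same example shows that Theorem~\ref{thm:value} fails for utilities of the mean-payoffs of two weight functions.

\end{document}
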